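\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\XX}{\mathcal X}
\newcommand{\Proof}{\noindent{\bf Proof:} }

\begin{document}

\title{\bf The ternary Goldbach problem \\ with multiplicative weights attached \\ to all of the variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find an asymptotic formula for the number of representations of a large odd integer as a sum of three primes of the form $x^2+y^2+1$, each prime being counted once. It comes from a theorem on divisor-bounded multiplicative weights $f_i(p_i-1)$, in which the remainder term saves an explicit power of the logarithm.
\end{abstract}

\paragraph{Notations.}
Throughout, $N$ is a large odd integer, $\LL=\log N$ and $Z(t)=\exp(\LL^t)$. The letter $p$ denotes a prime, $n\sim Y$ means $Y<n\le2Y$, $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\mathbb Z$. The symbols $\tau,\varphi,\mu,\Lambda,*$ have their usual meaning, $c_q(n)$ is Ramanujan's sum and $\chi$ is the non-principal character modulo 4. We write $r(n)$ for the number of representations of $n$ as a sum of two squares and $b(n)=\min(1,r(n))$. We put $\vartheta(n)=\log n$ for prime $n$, and $\vartheta(n)=0$ otherwise. An integer is $y$-rough if it has no prime factor $\le y$, and $\rho_y$ is the indicator of such integers. Further,
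\begin{gather*}
V(y)=\prod_{p\le y}\Big(1-\frac1p\Big),\qquad E(F)=\exp\Big(\sum_{p\le N}\frac{F(p)-1}p\Big),\\
w=Z(1/3),\qquad z=Z(0.76),\qquad Y_0=\sqrt N/Z(0.6),\qquad \nu=\rho_w/V(w).
\end{gather*}
The number $\gamma\ge1$ is fixed. By $C$ we denote constants depending at most on $\gamma$, while implied constants may depend on all fixed parameters. A function bounded by $(\LL\tau(n)\tau(n\pm1))^{O(1)}$ is \emph{negligible} if the sum of its absolute values over $n\le N$ is $O(N\LL^{-A})$ for every $A$. By H\"older's inequality it stays negligible when multiplied by another function with such a bound.

\section{Introduction and statement of the results.}

For arithmetic functions $f_1,f_2,f_3$ consider
\[
R(N;f_1,f_2,f_3)=\sum_{p_1+p_2+p_3=N}\ \prod_{i=1}^3 f_i(p_i-1)\log p_i .
\]
Vinogradov evaluated $R(N;1,1,1)$ with remainder $O(N^2\LL^{-A})$; see \cite{Vau}, Ch.~3. Tolev \cite{Tol} proved that
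\begin{equation}\label{tol}
R(N;r,r,1)=\tfrac12N^2\mathfrak S_R(N)+O\big(N^2\LL^{-\theta_0}(\log\LL)^7\big),
\end{equation}
where $\mathfrak S_R(N)$ is an explicit Euler product and $\theta_0=\frac12-\frac14e\log2=0.0289\dots$. He raised the problem of weighting all three variables. Ter\"av\"ainen \cite{Ter} showed that every large odd $N$ is a sum of three primes of the form $x^2+y^2+1$, by a method which does not give an asymptotic formula.

Counting such primes without the multiplicity $r(p-1)$ is much harder, even in one variable. The sum $\sum_{p\le N}b(p-1)$ was evaluated only recently, by Jiang, Lau and L\"u \cite{JLL}, with relative error $(\log\LL)^{-1/2}$. They use a method introduced by OpenAI \cite{OA}, which has also been applied to the M\"obius function \cite{LWW} and to the divisor functions $\tau_j$ \cite{HLWW} at shifted primes. Here we solve the ternary problem for weights of this kind.

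A multiplicative function $f$ with $0\le f\le\tau^\gamma$ is called \emph{regular of dimension} $\kappa>0$ if, for some $\epsilon\in\{0,1\}$, we have $f(p)=\kappa(1+\epsilon\chi(p))$ for all odd $p$ and, in the case $\epsilon=1$, also $f(n)=0$ for $n\equiv3\pmod4$. The functions $1$, $r/4$, $b$, $\tau_j$ are regular, of dimensions $1,1,\frac12,j$. Put
\[
\mu_p=\Big(1-\frac1p\Big)\sum_{j\ge0}\frac{f(p^j)}{p^j},\qquad
\mathfrak c(f)=\frac1{\Gamma(\kappa)}\prod_p\mu_p\Big(1-\frac1p\Big)^{\kappa-1}.
\]
For a $p$-adic integer $x=1+p^vy$ with $p\nmid y$ let
\[
\phi_{f,p}(x)=\frac p{p-1}\,1_{p\nmid x}\,\frac{f(p^v)}{\mu_p},
\]
multiplied by $1+\epsilon\chi(y)$ if $p=2$. The singular series is
\[
\mathfrak S(N)=\prod_p\sigma_p,\qquad
\sigma_p=\int_{\mathbb Z_p^2}\phi_{f_1,p}(x_1)\,\phi_{f_2,p}(x_2)\,\phi_{f_3,p}(N-x_1-x_2)\,dx_1dx_2 .
\]

\begin{theorem}\label{T1}
Let $f_i$ be regular of dimension $\kappa_i$, and let $\kappa=\min(1,\kappa_1,\kappa_2,\kappa_3)$. Then
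\[
R(N;f_1,f_2,f_3)=\tfrac12N^2\Big(\mathfrak S(N)+O\big(\LL^{-\kappa/20}\big)\Big)\prod_{i=1}^3\mathfrak c(f_i)\LL^{\kappa_i-1}.
\]
If each $f_i$ is positive at all sums of two squares, then $1\ll\mathfrak S(N)\ll1$.
\end{theorem}

Take $f_i=b$. The triples with some $p_i\le N\LL^{-10}$ may be discarded, and in the others $\log p_i=\LL+O(\log\LL)$. This gives the following.

\begin{corollary}
The number of solutions of $p_1+p_2+p_3=N$ in primes of the form $x^2+y^2+1$ equals
\[
\tfrac12\,\mathfrak c(b)^3\,\mathfrak S(N)\,\frac{N^2}{(\log N)^{9/2}}\Big(1+O\big((\log N)^{-1/40}\big)\Big),
\]
where $\mathfrak c(b)=0.764\dots$ is the Landau--Ramanujan constant.
\end{corollary}

Theorem~\ref{T1} rests on a result which assumes nothing about the distribution of the weights in progressions.

\begin{theorem}\label{T2}
Let $0<\kappa\le1$ and $C_0$ be fixed. Suppose that $f_i$, $F_i$ are multiplicative, $|f_i|\le F_i\le\tau^\gamma$ and
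\begin{equation}\label{dens}
\sum_{y<p\le y'}\frac{F_i(p)}p\ge\kappa\log\frac{\log y'}{\log y}-C_0\qquad(2\le y<y'\le N).
\end{equation}
Then, uniformly in these functions,
\[
R(N;f_1,f_2,f_3)=\sum_{\substack{n_1+n_2+n_3=N\\ n_i\ge2}}\prod_{i=1}^3\nu(n_i)f_i(n_i-1)
+O\Big(N^2\LL^{-\kappa/20}\prod_{i=1}^3E(F_i)\Big).
\]
\end{theorem}

For the weights $r/4,r/4,1$ a computation of $\sigma_p$ gives $\pi^2\mathfrak S(N)=\mathfrak S_R(N)$. So Theorem~\ref{T1} contains \eqref{tol}, with the larger exponent $1/20$. For this particular sum a short separate argument reaches Vinogradov's remainder term.

\begin{theorem}\label{T3}
For every $A>0$ we have $R(N;r,r,1)=\frac12N^2\mathfrak S_R(N)+O(N^2\LL^{-A})$.
\end{theorem}

We do not obtain such a remainder with three weights. The exponent $1/20$ has not been optimized, and the implied constants are ineffective.

The main step is Lemma~\ref{II}, a bilinear estimate for shifted primes twisted by $e(\alpha n)$, uniform in $\alpha$. Its plan comes from the untwisted estimate of \cite{OA} (see also \cite{JLL}). One extracts small primes from $p-1$, passes by Cauchy's inequality to a determinant equation, inserts further small primes, and estimates a high trace, in the spirit of Helfgott and Radziwi\l\l{} \cite{HR}. We remove the divisibility conditions one side at a time, as in Rudelson's sampling theorem \cite{Rud}. To deal with the twist we use one of two auxiliary primes, according to the rational approximations to $\alpha$. None of the results of these papers is assumed.

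\section{Some lemmas.}

We start with known results. The first is a case of Henriot's bound (\cite{Hen}, Corollary~2 and the remark before it). The primes dividing the discriminant or a leading coefficient account for the power of $\log\LL$.

\begin{lemma}\label{NT}
Let $F_1,\dots,F_t$, $t\le4$, be multiplicative with $0\le F_j\le\tau^C$. Let $\ell_1,\dots,\ell_t$ be primitive, pairwise non-proportional linear polynomials with integer coefficients of modulus $\le N$. Then for $N^{1/3}\le x\le N$
\[
\sum_{n\le x,\ \ell_j(n)>0}\ \prod_jF_j(\ell_j(n))\ll x(\log\LL)^C\prod_jE(F_j).\qquad\square
\]
\end{lemma}

The second is the fundamental lemma of the sieve (\cite{IK}, Lemma~6.3).

\begin{lemma}\label{FL}
For $y,u\ge2$ there are $\lambda^\pm_d\in[-1,1]$, supported on $d\le y^u$, such that $\lambda^-*1\le\rho_y\le\lambda^+*1$ and $\sum\lambda_d^\pm/d=V(y)(1+O(e^{-u}))$. If $q\le y$ and $(c,q)=1$, then
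\[
\sum_{n\le x,\ n\equiv c\ (q)}\rho_y(n)=\frac{xV(y)}{\varphi(q)}\big(1+O(e^{-u})\big)+O(y^u).\qquad\square
\]
\end{lemma}

Unless otherwise stated we take $u=\LL^{0.23}$, so that $w^u\le Z(0.57)$ and $z^u=Z(0.99)$.

We call $\alpha$ \emph{$(X,R)$-major} if $|\alpha-c/q|\le R/X$ for some integers $c$ and $1\le q\le R$, and \emph{$(X,R)$-minor} otherwise. In the latter case Dirichlet's theorem gives a reduced fraction with $|\alpha-c/q|\le q^{-2}$ and $R<q\le X/R$.

\begin{lemma}\label{min}
Let $X\le N$ and let $\alpha$ be $(X,R)$-minor. Then
\begin{equation}\label{vau}
\sum_{d\le X/R}\tau(d)^5\min\big(X/d,\|\alpha d\|^{-1}\big)\ll X\LL^CR^{-1/2}.
\end{equation}
If also $Z(0.1)\le R\le\min(Y,X/Y^2)$, and $F$ is a non-zero integral binary quadratic form with coefficients of modulus $\le R^{1/10}$, then
\begin{equation}\label{weyl}
\sum_{0\le n,n'\le2Y}\min\big(X/Y^2,\|\alpha F(n,n')\|^{-1}\big)\ll XR^{-1/8}.
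\end{equation}
\end{lemma}

\Proof The bound \eqref{vau} follows from \cite{Vau}, Lemma~2.2, and Cauchy's inequality. For \eqref{weyl} put $H=XY^{-2}R^{-1/8}$. It suffices to show that $\|\alpha F\|\le1/(4H)$ for $O(Y^2R^{-1/8})$ pairs. By the Fej\'er kernel their number is $\ll H^{-1}\sum_{0\le h\le H}|\sum_{n,n'}e(\alpha hF)|$. Weyl differencing in one variable, or direct summation if $F$ is a multiple of $nn'$, gives
\[
\Big|\sum_{n,n'}e(\alpha hF)\Big|^2\ll Y^2\sum_{0\le j\le2Y}\min\big(Y,\|\alpha chj\|^{-1}\big)
\]
with a fixed integer $1\le c\le2R^{1/10}$. Since $chj\le X/Y$, Cauchy's inequality and \eqref{vau} bound the number of pairs by $Y^2/H+Y(Y+X\LL^CR^{-1/2}/H)^{1/2}$, which is enough. $\square$

\medskip
Now we introduce the small primes. Let $\mathcal R_0,\mathcal R_1,\mathcal R_2$ be the sets of primes in
\[
(Z(0.001),Z(0.052)],\qquad(Z(0.053),Z(0.104)],\qquad(Z(0.22),Z(0.28)],
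\]
and let $K>1000$ be a fixed integer. A \emph{test sequence} is
\[
\Theta(n)=\sum_{n=sp_1p_2h}\xi(s)\xi(p_1)\xi(p_2)\eta(h),\qquad|\xi|\le1,\quad|\eta|\le\tau^\gamma,
\]
where $s$ is a product of $K$ distinct primes from $\mathcal R_0$, $p_1\in\mathcal R_1$ and $p_2\in\mathcal R_2$. Define
\[
\|\Psi\|_*=\sup_{\Theta,\alpha}\Big|\sum_{n<N}\Psi(n+1)\Theta(n)e(\alpha n)\Big|.
\]
Since $|\Theta|\le\tau^{\gamma+1}$, negligible functions have norm $O(N\LL^{-A})$. By Fourier inversion, a restriction of $n$ to an interval may be inserted or removed at the cost of a factor $O(\LL)$. By partial summation, multiplication of $\Psi$ by a bounded monotonic function costs the same.

\begin{lemma}\label{I}
Let $T=\lambda*1$, where $\lambda_d\ll\LL^2\tau(d)$ is supported on $d\le D=\sqrt N/Z(1/2)$, and put $\widehat T(q)=\sum_{q\mid d}\lambda_d/d$. Given $A$, let $Q$ be a sufficiently large fixed power of $\LL$. Then
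\[
\Big\|T-\sum_{q\le Q}\widehat T(q)c_q\Big\|_*\ll N\LL^{-A},\qquad\|\chi_1T\|_*\ll N\LL^{-A}
\]
for any real primitive character $\chi_1$ of conductor $q_1\in(Q,w]$. Also, if $B$ is fixed and $\alpha$ is $(N,\LL^B)$-minor, then
\begin{equation}\label{Tmin}
\sum_{n<N}T(n+1)\Theta(n)e(\alpha n)\ll N\LL^{C-B/4}.
\end{equation}
\end{lemma}

\Proof Restrict $a=sp_1p_2$ to a range $a\sim A_0$, where $Z(0.2)\le A_0\le Z(0.29)$, and put $H=N/A_0$. By Cauchy's inequality the square of the sum attached to a function $\Psi$ is $\ll N^2\LL^CH^{-1}\,\Gamma$, where
\[
\Gamma=A_0^{-2}\sum_{a,a'}\Big|\sum_h\Psi(ah+1)\overline{\Psi(a'h+1)}\,e(\alpha(a-a')h)\Big|
\]
and $h$ runs over a subinterval of $[1,H]$. Here $\Psi$ is even allowed to depend on $a$.

For $\Psi=T$, opening both divisor sums confines $h$ to at most one class modulo $d=[d_1,d_2]$. Hence
\[
\Gamma\ll\frac{\LL^C}{A_0}\Big(H+\sum_{j\le A_0D^2}\tau(j)^5\min\big(N/j,\|\alpha j\|^{-1}\big)\Big),
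\]
and \eqref{vau} gives \eqref{Tmin}.

For $\Psi=\chi_1T$ we have $(d,q_1)=1$. We complete the sum over $h$ modulo $q_1$. By Weil's bound the complete sums of $\chi_1((ah+1)(a'h+1))e(jh/q_1)$ are $\ll\tau(q_1)q_1^{1/2}(q_1,a-a')^{1/2}$. So $\Gamma\ll\LL^C(H/A_0+Hq_1^{-1/3}+D^2q_1)$, which proves the second assertion.

It remains to prove the first. The truncated sum is itself of the form $\lambda'*1$ with $\lambda'_d\ll\LL^C\tau(d)$. So \eqref{Tmin} settles the minor $\alpha$, with $B=B(A)$ independent of $Q$. For major $\alpha$ we split $a$ into $O(\LL^{2B})$ short progressions, on each of which $e(\alpha ah)=e(\alpha a_0h)e(\alpha'(a-a_0)h)$ with $\alpha'(a-a_0)h\ll1$. Taylor's expansion separates $a$ from $h$, so we may suppose $\alpha=0$.

Define $\widehat T_a(q)$ like $\widehat T(q)$, with the extra condition $(d,a)=1$. Then
\[
T(ah+1)=\sum_{q\le D,\ (q,a)=1}\widehat T_a(q)c_q(ah+1),
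\]
where $\widehat T_a(q)\ll\LL^C\tau(q)/q$ and $\widehat T_a(q)-\widehat T(q)\ll\LL^C/Z(0.001)$. We take for $\Psi$ the part with $q>Q$. If $(q,a)=(q',a')=1$, the mean value of $c_q(ah+1)c_{q'}(a'h+1)$ is $1_{q=q'}c_q(a-a')$. On any interval the corresponding error is $O(qq'\tau(q)\tau(q'))$. Therefore
\[
\Gamma\ll\LL^CH\sum_{Q<q\le D}\frac{\tau(q)^2}{q^2}\Big(\tau(q)+\frac q{A_0}\Big)+\LL^CD^2\ll\frac{H\LL^C}Q .\qquad\square
\]

Below we use the following bound. For $z/2\le U\le N$, $0\le\theta\le1$, $1\le|t|\le2N^2$ and an interval $I\subset[U/2,2U]$,
\begin{equation}\label{zeta}
\sum_{n\in I}(n+\theta)^{it}\ll U/|t|+U\exp\big(-c(\log U)^3\LL^{-2}\big),
\end{equation}
where $c>0$ is absolute. This is Vinogradov's estimate (\cite{Ford}, Theorem~2) for $U\le|t|$, and the Kusmin--Landau inequality otherwise.

We say that $g$ \emph{oscillates} if it is supported on $w$-rough integers, $g(m)\ll\LL$ for $m\le2N$, and
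\begin{equation}\label{osc}
\sum_{m\in I}g(m)m^{it}\ll M/Z(0.22)
\end{equation}
whenever $\sqrt N\le M\le N$, $|t|\le N^2$, and $I\subset(M,2M]$ is an arithmetic progression of difference $\le Z(0.22)$.

By Page's theorem (\cite{MV}, Ch.~11), at most one primitive character $\chi_1$ of conductor $q_1\le Z(0.22)$ has a real zero $1-\delta_1$ with $\delta_1<\LL^{-1/2}$. It is real, and by Siegel's theorem $q_1$ exceeds any fixed power of $\LL$. If it does not exist, the terms containing $\chi_1$ are to be omitted.

\begin{lemma}\label{O}
The following functions oscillate:
\[
g_1=\rho_z/V(z)-\nu,\qquad g_2(m)=\Lambda(m)\rho_z(m)-\nu(m)+\nu(m)\chi_1(m)m^{-\delta_1}.
\]
\end{lemma}

\Proof Put $Z=Z(0.22)$. We may suppose that $I$ lies in a reduced class $c$ modulo $q$. Up to errors $O(MZ^{-7})$ in the sums over $I$, Lemma~\ref{FL} shows that $\rho_z/V(z)$ and $\nu$ have density $1/\varphi(q)$ there, and that $\nu\chi_1$ has density $1_{q_1\mid q}\,\chi_1(c)/\varphi(q)$. Comparing with the prime number theorem for progressions (\cite{MV}, Corollary~11.17), we get $\sum_{m\in I}g_j(m)\ll MZ^{-7}$. Partial summation gives \eqref{osc} for $|t|\le Z^5$.

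For $|t|>Z^5$ we treat each term separately. We replace $\rho_y$ by $\lambda^+*1$, split into classes modulo $[q,q_1]$ and use \eqref{zeta}. For $\Lambda$ we pass to characters $\psi$ modulo $q$ and use Perron's formula with height $Z^2$. The Vinogradov--Korobov region (\cite{Mon}, Ch.~9) gives $(L'/L)(s,\psi)\ll\LL^C$ for $\Re s\ge1-\LL^{-0.7}$ and $Z\le|\Im s|\le2N^2$, and \eqref{osc} follows. $\square$

\medskip
The next lemma is proved by the method of Matom\"aki and Radziwi\l\l{} \cite{MR}.

\begin{lemma}\label{short}
Let $g$ oscillate, let $M,I$ be as in \eqref{osc}, and let $|\xi|,|\beta|\le1$. Suppose that $Z(0.22)/2\le P\le w$, $Y\ge z/2$, $X=MY\le N$ and $X\le T\le N^2$. Let $\mathcal D(y)$ be the sum of $\xi(p)g(m)\beta(n)$ over $p\sim P$, $m\in I$, $n\sim Y$ with $y<\log(pm/n)\le y+1/T$. Then
\[
\int_{\mathbb R}|\mathcal D(y)|^2dy\ll P^2/Z(0.213).
\]
\end{lemma}

\Proof Put $\varepsilon=1/Z(0.213)$ and
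\[
\mathsf P=\sum\xi(p)p^{it},\qquad\mathsf G=\sum g(m)m^{it},\qquad\mathsf B=\sum\beta(n)n^{-it}.
\]
By Plancherel's theorem the integral is $\ll\int\min(T^{-2},t^{-2})|\mathsf{PGB}|^2dt$. The mean value theorem for $\mathsf G\overline{\mathsf B}$ shows that the $t$ with $|\mathsf P|<\varepsilon P$ or $|t|>N^2$ contribute $O(\varepsilon^2P^2\LL^C)$.

The rest is $\ll T^{-2}P^2\sum_{t\in\mathcal T}|\mathsf{GB}|^2$, where $\mathcal T\subset[-N^2,N^2]$ is 1-spaced and $|\mathsf P|\ge\varepsilon P$ on $\mathcal T$. The discrete mean value theorem for $\mathsf P^j$, with $j=\lceil2\LL/\log P\rceil\ll\LL^{0.78}$, gives $|\mathcal T|\ll\LL(2j/\varepsilon^2)^j=N^{o(1)}$. Hence the Hal\'asz--Montgomery inequality and \eqref{zeta} give $\sum_{\mathcal T}|\mathsf G|^2\ll M^2\LL^C$. So the points with $|\mathsf B|\le\varepsilon Y$ contribute $O(\varepsilon^2P^2\LL^C)$.

If $n_0$ points remain, the same inequality for $\mathsf B$ gives $n_0\varepsilon^2\ll\LL+n_0/Z(0.27)$. Thus $n_0\ll\LL\varepsilon^{-2}$, and at these points we use \eqref{osc}. $\square$

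\medskip
The last lemma is the central one, and the next section is devoted to it.

\begin{lemma}\label{II}
Let $g$ oscillate, and let $\beta\ll\LL$ be supported on the $z$-rough integers in $(z,Y_0]$. Then
\[
\|g*\beta\|_*\ll N\LL^{C-K/8000}.
\]
\end{lemma}

\section{Proof of Lemma~\ref{II}.}

\paragraph{Beginning.}
We may suppose $|g|,|\beta|\le1$. Restrict $g$ to $m\sim M$ and $\beta$ to $n\sim Y$, where $X=MY\le N$, and call the resulting convolution $\Psi$. It is negligible if $X\le N/Z(0.001)$. So we may assume that
\begin{equation}\label{unb}
M\ge\sqrt N,\qquad X/Y^2\ge Z(0.6).
\end{equation}
Remove the condition $n<N$ from the definition of $\|\Psi\|_*$, and then fix $\alpha$. Put $R=Z(0.211)$. In the \emph{first case} $\alpha$ is $(X,R)$-minor; we write $p=p_1$ and absorb $p_2$ into $h$. In the \emph{second case} $\alpha$ is $(X,R)$-major, with denominator $q\le R$; we write $p=p_2$ and absorb $p_1$ into $h$. Now $|\eta|\le\tau^{\gamma+1}$.

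Distribute the primes of $\mathcal R_0$ at random among $K$ classes. A given $s$ has one factor in each class with probability $K!/K^K$. After a dyadic splitting it is therefore enough to study
\[
\Sigma=\sum_{s\in\mathcal S}\sum_{p\sim P}\sum_h\xi(s)\xi(p)\eta(h)\Psi(sph+1)e(\alpha sph).
\]
Here $\mathcal S$ consists of the products of one prime from each of $K$ disjoint sets $\mathcal P_i\subset\mathcal R_0\cap(S_i,2S_i]$, and $S_i$, $P$ are powers of two. Put
\[
S=\prod S_i,\qquad\mathfrak s=\prod(\log S_i)^{-1},\qquad J=\lceil\LL^{0.053}\rceil,\qquad\Delta=J^K\mathfrak s\ge\LL^{K/1000}.
\]
Then $|\mathcal S|\ll S\mathfrak s$ and $J^KS=P^{o(1)}$. The sum of $\mathfrak s$ over all choices of the $S_i$ is $\ll(\log\LL)^K$. So it suffices to prove
\begin{equation}\label{aim}
\Sigma\ll X\mathfrak s\,\Delta^{-1/8}\LL^C .
\end{equation}
If some $|\mathcal P_i|<2J$, this follows from Lemma~\ref{NT}; we assume the contrary.

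Cauchy's inequality in $h$ gives
\begin{equation}\label{cs}
|\Sigma|^2\ll\frac{X\LL^C}{SP}\,\Sigma_1,\qquad
\Sigma_1=\sum_h\Big|\sum_{s,p}\xi(s)\xi(p)\Psi(sph+1)e(\alpha sph)\Big|^2 .
\end{equation}
Expand the square, writing $a=sp$, $a'=s'p'$, $a'h+1=mn'$ and $ah+1=m'n$. By Lemma~\ref{NT} each pair $a,a'$ gives $O(X\LL^C/(SP))$ terms. So the pairs with $(a,a')>1$ contribute
\begin{equation}\label{err}
O\big(SPX\LL^C/Z(0.001)\big).
\end{equation}
For coprime $a,a'$ the terms correspond to the solutions of
\begin{equation}\label{det}
a(mn'-1)=a'(m'n-1).
\end{equation}

Let $n\sim Y$ be $z$-rough. We call a pair $(x,n)$ \emph{good} if $x$ is coprime to $n$ and
\[
xj\equiv t\pmod n,\qquad|j|\le YP^{-1/2},\qquad|t|\le P^{1/4}
\]
imply $j=t=0$. A non-zero $t$ of this size is coprime to $n$, so only $O(YP^{-1/4})$ classes $x$ modulo $n$ fail to be good.

From \eqref{det} we get $s(pm)n'\equiv a-a'\pmod n$, and $a-a'$ is coprime to $n$. Thus, for given $a,a',n$, the pair $(pm,n)$ fails to be good for only $O(YP^{-1/4})$ values of $n'$. Each of these determines $m$ modulo $a'n$, so there are $O(SPXP^{-1/4})$ such solutions in all. By symmetry, with error \eqref{err} we may assume that both $(pm,n)$ and $(p'm',n')$ are good.

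\paragraph{The construction of a graph.}
A vertex is a quadruple $v=(\Pi,l,x,n)$. Here $\Pi$ is squarefree and composed of exactly $J$ primes from each $\mathcal P_i$, the \emph{label} $l\sim P$ is any integer, $PM<x\le4PM$, and $(x,n)$ is good. A vertex is \emph{active} if $l$ is a prime dividing $x$. We join $v$ and $v'$ if $l\ne l'$ and, for some integer $D$ and coprime $s,s'\in\mathcal S$,
\begin{equation}\label{edge}
\Pi=Ds,\quad\Pi'=Ds',\quad(x,s')=(x',s)=1,\quad s(xn'-l)=s'(x'n-l').
\end{equation}
Define a Hermitian matrix, supported on the edges, by
\[
\KK(v',v)=\xi(s')\overline{\xi(s)}\,e\big(\alpha(xn'/l-x'n/l')\big).
\]

In the second case we modify $\KK$. Cut each of the ranges of $l,x,n$ into $\lceil R^2\rceil$ equal intervals. The \emph{colour} of a vertex records its three intervals and the residues of $l,x,n$ modulo $q$. Since $P>q$, the colour of an active vertex determines $x/l$ modulo $q$. So for active $v,v'$ the two colours determine the exponential up to $O(1/R)$. On every edge we replace the exponential by its value at fixed active representatives of the two colours, or by 0 if a representative does not exist.

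For an active vertex $v=(\Pi,p,pm,n)$ put $G(v)=\overline{\xi(p)}\,g(m)\overline{\beta(n)}$, and let $G=0$ elsewhere. Let $\mathsf n=\prod\binom{|\mathcal P_i|}J$ and $\Omega=\mathsf nPX$. There are $O(P\Omega)$ vertices, and $\|G\|_2^2\ll\Omega$. Each remaining solution of \eqref{det} gives one ordered edge for each of the $\mathsf d=\prod\binom{|\mathcal P_i|-2}{J-1}$ choices of $D$. So, with error \eqref{err},
\[
\Sigma_1=\mathsf d^{-1}\langle\KK G,G\rangle,\qquad\text{where}\quad\mathsf n/\mathsf d\ll|\mathcal S|/J^K\ll S\mathfrak s^2/\Delta .
\]
Let $U$ be the diagonal projection on the active vertices. By \eqref{cs} and Cauchy's inequality, \eqref{aim} will follow from
\begin{equation}\label{aim2}
\|U\KK G\|_2^2\ll\Delta^{3/2}\LL\,\Omega .
\end{equation}

Put $B=2P(2^KS)^J$, and let $k$ be the least even integer $\ge\log B$. Then $k\le\LL\le\Delta$, and
\begin{equation}\label{size}
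k\log B\ll\LL^{0.21}\ \text{ in the first case},\qquad k\log B\ll\LL^{0.56}\ \text{ in the second}.
\end{equation}
Every vertex $v$ has the following four properties.

(a) \emph{There are at most $J^K|\mathcal S|$ choices of $\Pi'$ for a neighbour, and at most one neighbour with given $\Pi',l'$.} Indeed, \eqref{edge} determines $n'$ modulo $n$. This remains true if $l'=l$ is allowed.

(b) \emph{There are $O(\Delta P)$ neighbours.} Fix $s,s'$. By \eqref{edge}, the values of $(n',l')$ for two neighbours differ by $(s'j,-t)$, where
\[
sxj\equiv t\pmod n,\qquad|j|\le Y/S,\qquad|t|\le P.
\]
This lattice has determinant $n$. By goodness it has no non-zero point in the rectangle contracted by the factor $P^{-3/4}$. So it has $O(P/S+P^{3/4})=O(P/S)$ points in the rectangle, and we sum over $s,s'$.

(c) \emph{For a prime $p$ and an integer $\omega$, at most one neighbour has $l'=p$ and $p\mid\Pi'x'+\omega n'$.} Such a neighbour satisfies $(\Pi x+\omega n)n'\equiv\Pi l\not\equiv0\pmod p$. For two of them we thus have $n_1'-n_2'=pj$ with $|j|\le Y/P$. Reducing \eqref{edge} modulo $n$ gives
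\[
x\,s_1s_2j\equiv s_1s_2'-s_2s_1'\pmod n .
\]
By goodness $s_1/s_1'=s_2/s_2'$. Both fractions are reduced, so the neighbours coincide by (a).

(d) \emph{At most $B^3$ vertices lie within distance $2k$ of $v$.} The vector $\mathbf u=(\Pi x,n)$ is primitive, and along an edge
\begin{equation}\label{du}
\det(\mathbf u,\mathbf u')=\Pi l-\Pi'l'.
\end{equation}
So the reduced fraction $\Pi x/n$ moves by at most $B/Y^2$ at each step. Hence $O(kB)$ fractions can be reached, and each belongs to at most $B$ vertices.

\paragraph{The estimation of the traces.}
Let $U_1$ be diagonal, with entry $1/l$ if $l$ is prime and 0 otherwise. In the first case let $\XX=(U\KK U)^2$. In the second case let $\XX$ be either of
\begin{equation}\label{XX}
U\KK(U-U_1)\KK U,\qquad P^{-1}\KK(U-U_1)\KK .
\end{equation}
We shall prove that
\begin{equation}\label{tr}
\operatorname{tr}\XX^k\le\Omega\lambda_0^k\qquad\text{for some }\lambda_0\asymp\Delta^{3/2}k^{1/2}.
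\end{equation}
The trace is a sum over closed walks $v_0,\dots,v_{2k}=v_0$. Each term is a product of entries of $\KK$ and of $2k$ vertex weights, each equal to $U(v_i)$, $(U-U_1)(v_i)$ or $1/P$.

\emph{Step 1: families of walks.} Choose an integer vector $\mathbf u^*$ with $\det(\mathbf u_0,\mathbf u^*)=1$ and second coordinate $0\le n^*<n_0$. Write $\mathbf u_i=j_i\mathbf u_0+t_i\mathbf u^*$. As in (d), we have $j_i,t_i\ll kB$. Call the sequence $(\Pi_i,l_i,j_i,t_i)_i$ the \emph{type} of the walk; there are $B^{O(k)}$ types. The walks with given type and given $n_0,n^*$ form a \emph{family}. They arise from one of them by the substitutions
\[
\Pi_ix_i\longmapsto\Pi_ix_i+hn_i,\qquad h\in\mathbb Z,
\]
which preserve \eqref{du}. Let $Q_0=q\prod\Pi_i^2$, with $q=1$ in the first case. Integrality of the $x_i$, goodness, the coprimality conditions in \eqref{edge}, and the residues of the $x_i$ modulo $q$ depend only on $h$ modulo $Q_0$. The ranges of the $x_i$ confine $h$ to an interval, which the colour boundaries cut into $O(kR^2)$ parts.

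\emph{Step 2: independent residues.} For primes $p\sim P$ let $\omega_p$ be independent uniform residues modulo $p$. Let $U^\omega(v)$ be the indicator that $l$ is a prime dividing $\Pi x+\omega_ln$. Consider a sum over closed walks of the product of the vertex weights, multiplied by a coefficient of modulus $\le1$ which depends only on the family and the colours. We claim that replacing $U$ by $U^\omega$ changes it by $O(X)$.

Indeed, within a family the product of the weights is periodic in $h$. Its period is the product of the distinct prime labels, which is coprime to $Q_0$. By the Chinese remainder theorem the replacement merely translates this periodic function. So on each part, and each class modulo $Q_0$, the sum changes by $O((2P)^{2k})$. The total change is $\ll Y^2R^3B^{O(k)}\ll X$, by \eqref{unb} and \eqref{size}. After the replacement we average over $\omega$.

\emph{Step 3: walks with many coincidences.} Call an index $1\le i<2k$ \emph{special} if $l_i\in\{l_0,\dots,l_{i-1}\}$, or if $i\ge2$ and $l_{i-1}$ is a prime dividing $\Pi_il_i-\Pi_{i-2}l_{i-2}$. We claim that
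\begin{equation}\label{count}
\mathbb E\sum\prod_{i=0}^{2k-1}\Big(U^\omega(v_i)+\frac1P\Big)\le\Omega\,\big(O(\Delta^{3/2}k^{1/2})\big)^k,
\end{equation}
where the sum is over all walks $v_0,\dots,v_{2k-1}$ with at least $k/2$ special indices.

Fix the set of special indices, in at most $4^k$ ways, and sum over the vertices from the last to the first. If $l_i$ is new, then the $i$th factor is independent of the earlier ones and has mean $\le2/P$. By (b), such vertices contribute $O(\Delta)$. If moreover $i$ is special, then $\Pi_i$ determines $l_i$, and by (a) the contribution is $O(1)$. If $l_i$ is one of the fewer than $2k$ earlier labels, then (a) and (c) bound the contribution of that label by $1+J^K|\mathcal S|/P\le2$, for every $\omega$. So a special index gives a factor $O(k)$, any other index gives $O(\Delta)$, and $v_0$ gives $O(\Omega)$. This proves \eqref{count}.

\emph{Step 4: the second case.} Step 2 applies directly to the trace. If the label at some odd index occurs nowhere else in the walk, the expectation vanishes, because $\mathbb E\,U^\omega=U_1$. Otherwise at least $k$ indices carry repeated labels, so at least $k/2$ indices are special. Thus \eqref{count} gives \eqref{tr}.

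\emph{Step 5: the first case.} Now all vertices of the walk are active. Call a type \emph{generic} if, for some $1\le i\le2k-2$, the prime $l_i$ occurs only once and does not divide $\Pi_{i+1}l_{i+1}-\Pi_{i-1}l_{i-1}$.

If a non-generic walk has $j$ special indices, then at most $2j$ indices carry repeated labels. Hence $2k-2\le3j$, and $j\ge k/2$. For these walks we replace the entries of $\KK$ by 1 and apply Steps 2 and 3.

In a generic family fix $h$ modulo $Q_1=\prod_i\Pi_i^2l_i$. This fixes all congruence conditions, including activity, and leaves $O(X/Y^2)$ consecutive members of a progression. The product of the entries of $\KK$ is a constant of modulus $\le1$ times $e\big(\alpha\sum_i(n_{i+1}-n_{i-1})x_i/l_i\big)$. Increasing $h$ by $Q_1$ multiplies it by $e(\alpha F)$, where
\[
F=\sum_i\frac{Q_1}{\Pi_il_i}\,n_i(n_{i+1}-n_{i-1}),\qquad n_i=j_in_0+t_in^* .
\]
This is an integral quadratic form in $n_0,n^*$ depending only on the type. By \eqref{size} its coefficients are $B^{O(k)}\le R^{1/10}$.

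The form is not zero. To see this, take $i$ as in the definition of a generic type and reduce modulo $l_i$. Only the $i$th term survives. The linear form $n_i$ is non-zero modulo $l_i$ because $\mathbf u_i$ is primitive. The form $n_{i+1}-n_{i-1}$ is non-zero because $l_i\nmid\det(\mathbf u_i,\mathbf u_{i+1}-\mathbf u_{i-1})$, by \eqref{du}.

Summing the geometric series and using \eqref{weyl}, we find that the generic walks contribute $\ll B^{O(k)}XR^{-1/8}\ll X$. This completes the proof of \eqref{tr}.

\medskip
Put $\lambda=e^5\lambda_0$. We have $t\le\lambda+\lambda^{1-k}t^k$ for all real $t$. The matrix $\XX^k$ is positive semidefinite, so $2|\XX^k(v,v')|\le\XX^k(v,v)+\XX^k(v',v')$. Therefore (d) and \eqref{tr} show that, for any function $\Phi$ on the vertices with $|\Phi|\le B$,
\begin{equation}\label{form}
\langle\XX\Phi,\Phi\rangle\le\lambda\|\Phi\|_2^2+\lambda^{1-k}B^5\operatorname{tr}\XX^k\le\lambda\big(\|\Phi\|_2^2+\Omega\big).
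\end{equation}
In the first case the choice $\Phi=G$ gives \eqref{aim2}.

From now on we are in the second case. Put $H=P^{-1/2}\KK G$; by (b) we have $|H|\le B$. We shall prove
\begin{equation}\label{KH}
\|\KK H\|_2^2\ll P^2\big(\|H\|_2^2+\Omega\big).
\end{equation}

\paragraph{The estimation of $\KK H$.}
Let $W=Z(0.212)$. We write $\lesssim$ for inequalities valid up to a factor $R^{O(1)}=W^{o(1)}$. By (a), allowing $l=l'$ in the outer matrix $\KK$ changes it by a matrix of norm $\lesssim1$, so we allow this.

Fix $\Pi,\Pi'$ and the colours of $v,v'$. Then $\KK$ is constant on the edges, and $l$ runs over a progression $I$ of difference $q$, independently of $x,n$. In terms of the primitive vectors $\mathbf a=(sx,n)$ and $\mathbf a'=(s'x',n')$, the equation in \eqref{edge} reads
\[
s'l'=sl-\det(\mathbf a,\mathbf a').
\]
Cut the real line into intervals of length $2^{K+1}SP/Y^2$. The fractions $sx/n$ and $s'x'/n'$ lie in equal or adjacent intervals, which we also fix. Every vertex takes part in $\lesssim1$ of the blocks so obtained. We let $s'l'$ run over all integers and apply Parseval's identity. The contribution of a block is then at most
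\[
\int_0^1\sum_{\mathbf a'}\Big|\sum_{\mathbf a}e\big(-\theta\det(\mathbf a,\mathbf a')\big)\widehat H(x,n,\theta)\Big|^2d\theta,
\]
where $\widehat H(x,n,\theta)=\sum_{l\in I}H(\Pi,l,x,n)e(\theta sl)$.

Fix one vector $\mathbf a_0$ among the $\mathbf a$. All vectors of the block lie in the parallelogram defined by $|\det(\mathbf a_0,\cdot)|\le2^{K+4}SP$ and by the second coordinate being at most $2Y$ in modulus. Its area is $\asymp SP$. By goodness, its contraction by $P^{-4/5}$ contains no non-zero integer point. By Minkowski's second theorem there is a basis of $\mathbb Z^2$ in which our vectors have coordinates $O(X_1)$ and $O(X_2)$, where $X_1X_2\asymp SP$ and $X_1\ge X_2\gg P^{1/5}$.

In this basis the matrix $e(-\theta\det)$ is a submatrix of the tensor product of two matrices $e(\pm\theta ij)$, with $i\ll X_1$ and $j\ll X_2$. Its norm is therefore
\[
\ll\sum_{j\ll X_2}\min\big(X_1,\|\theta j\|^{-1}\big).
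\]
This is always $\lesssim P$. If $\theta$ is $(P,W)$-minor, it is $\ll(X_2/q'+1)(X_1+q'\LL)$ for some $W<q'\le P/W$, and hence $\lesssim P/W$. The major $\theta$ have measure $O(W^3/P)$. So \eqref{KH} will follow once we show that, for each $\Pi$, each colour and each major $\theta$,
\begin{equation}\label{maj}
\sum_{x,n}|\widehat H(x,n,\theta)|^2\lesssim W^{-4}P^2X .
\end{equation}

\paragraph{The estimation of $\widehat H$.}
Let $|\theta-c/q'|\le W/P$ with $q'\le W$. Insert the definition of $H$, and fix the first entry of the active neighbour $v_0=(\Pi_0,p,pm,n_0)$, in $\lesssim1$ ways. Write $\Pi=Ds_1$ and $\Pi_0=Ds_0$. The corresponding part of $P^{1/2}\widehat H$ is a sum over triples $(p,m,n_0)$ of $G(v_0)$ multiplied by
\begin{equation}\label{wt}
1_{l\in I}\,e(\theta sl)\,\KK(v,v_0),\qquad\text{where}\quad
l=\frac{s_0}{s_1}p+nn_0\Big(\frac xn-\frac{s_0}{s_1}\cdot\frac{pm}{n_0}\Big).
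\end{equation}
Since $m$ is $w$-rough, different triples give different reduced fractions $pm/n_0$. So for given $(x,n)$ only $O(P)$ triples have $l\ll P$.

Let $\delta=W^{-4}$ and $T=X/\delta$. We divide the triples into \emph{cells}. In a cell, $p,m,n_0$ are fixed modulo $s_1qq'$, the numbers $p$ and $n_0$ lie in intervals of lengths $\delta P$ and $\delta Y$, and $\log(pm/n_0)$ lies in one interval of a grid of mesh $1/T$. Each $(x,n)$ receives contributions from $W^{O(1)}$ cells, and each cell contributes to $O(P)$ pairs $(x,n)$.

On a contributing cell, $l$ is an integer, is fixed modulo $qq'$, and varies by $O(\delta P)$. So the weight \eqref{wt} is constant there up to an error $\lesssim\delta W$, except in the following situations: $l=p$; or $l$ is within $O(\delta P)$ of an end of $I$; or one of $p,pm,n_0$ is within relative distance $O(\delta)$ of a colour boundary. By (a), a triple and a value of $l$ determine $(x,n)$. So the exceptions concern $\lesssim\delta P^2X$ combinations of a triple and a pair $(x,n)$, and each $(x,n)$ occurs in $O(P)$ of them. Consequently the sum over $(x,n)$ of the squares of our sums is
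\begin{equation}\label{cells}
\lesssim(\delta^2W^2+\delta)P^3X+W^{O(1)}P\sum_{\text{cells}}\Big|\sum_{\text{cell}}G(v_0)\Big|^2 .
\end{equation}

Average over the position of the grid. The sum over cells becomes $T$ times a sum of $W^{O(1)}$ integrals of the kind in Lemma~\ref{short}, except that $(pm,n_0)$ is required to be good.

We remove this requirement. There are $O(P^{3/4}X)$ pairs $(x_0,n_0)$ which are not good. For each of them, $O(P+\gcd(x_0,n_0))$ pairs $(x_0',n_0')$ satisfy $x_0n_0'-x_0'n_0\ll P$. The sum of $\gcd(x_0,n_0)$ over all pairs is $O(PX\LL)$. So the corresponding integral for these pairs alone is $\ll P^{7/4}X/T\le P^{7/4}$.

Now Lemma~\ref{short} shows that the last term in \eqref{cells} is $\ll W^{O(1)}P^3X/Z(0.213)$. This proves \eqref{maj}, and with it \eqref{KH}.

\paragraph{The end of the proof.}
Apply \eqref{form} to the first matrix in \eqref{XX} with $\Phi=G$, and to the second with $\Phi=H$. Using $U_1\le1/P$ and \eqref{KH} we get
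\[
\|U\KK G\|_2^2\le\|H\|_2^2+O(\lambda\Omega),\qquad P^{-1}\|U\KK H\|_2^2\ll\lambda\big(\|H\|_2^2+\Omega\big).
\]
Since $\|H\|_2^2=P^{-1/2}\langle G,U\KK H\rangle$, the second inequality gives $\|H\|_2^4\ll\lambda\Omega(\|H\|_2^2+\Omega)$. Hence $\|H\|_2^2\ll\lambda\Omega$, and the first inequality gives \eqref{aim2}. $\square$

\section{Proof of Theorem~\ref{T2}.}

\paragraph{Beginning.}
Fix a large $A$, and then $K$ and $Q$ large in terms of $A$. Write $E_i=E(F_i)$. We consider functions $G_i$ on $[2,N]$ which are $N^{o(1)}$ for $n\le\sqrt N$ and satisfy
\begin{equation}\label{maja}
G_i(n)\ll E_i\,\frac{\rho_y(n)}{V(y)}\,\frac{F(n-1)}{E(F)}\qquad(n>\sqrt N)
\end{equation}
for some $y\le N$ and some multiplicative $0\le F\le\tau^\gamma$. Both $\vartheta(n)f_i(n-1)$ and $\nu(n)f_i(n-1)$ are of this kind. We call two such functions \emph{close} if their difference is $G'+G''$, where
\begin{equation}\label{close}
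\sup_\alpha\Big|\sum_nG'(n)e(\alpha n)\Big|\ll N\LL^{C-A},\qquad\sum_n|G''(n)|\ll NE_i\LL^{-0.0505\kappa}.
\end{equation}

Replacing one factor of $\sum_{n_1+n_2+n_3=N}G_1(n_1)G_2(n_2)G_3(n_3)$ by a close function changes the sum by $O(N^2E_1E_2E_3\LL^{-\kappa/20})$. Say the first factor is replaced. For $G'$ the assertion follows from Parseval's identity. For $G''$ it follows from
\[
\sum_{x}|G_2(x)G_3(n-x)|\ll NE_2E_3(\log\LL)^C\qquad(n\le N),
\]
which is Lemma~\ref{NT} for the polynomials $x$, $x-1$, $n-x$, $n-x-1$, and is trivial for $n\le\sqrt N$. So, dropping the index $i$, we have to prove that $\vartheta(n)f(n-1)$ and $\nu(n)f(n-1)$ are close.

\paragraph{The decomposition of $\vartheta$.}
Write $\Psi\approx\Psi'$ if $\|\Psi-\Psi'\|_*\ll N\LL^{C-A}$, and put $V=V(z)$. Let $\beta_1,\beta_2$ be the restrictions of $\Lambda\rho_z$ and $\rho_z$ to $(z,Y_0]$, and let
\[
\mathcal E(n)=\sum_{dm=n,\ d,m>Y_0}\Lambda(d)\rho_z(d)\rho_z(m).
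\]
The integers $n\le Y_0^2$ and the function $\Lambda\rho_z-\vartheta$ are negligible. So the identity $\rho_z\log=(\Lambda\rho_z)*\rho_z$ gives
\[
\vartheta+\mathcal E\approx\rho_z\log-\,\beta_1*\rho_z-\beta_2*(\Lambda\rho_z).
\]
By Lemmas~\ref{O} and \ref{II}, the two convolutions may be replaced by $V\beta_1*\nu$ and by
\[
\beta_2*\nu-\chi_1(n)(n/Y_0)^{-\delta_1}(\beta_3*\nu),\qquad\beta_3(d)=\beta_2(d)\chi_1(d)(d/Y_0)^{\delta_1}.
\]

Next we replace $\rho_w$ in these expressions, and $\rho_z$ in $\rho_z\log$, by the sums $\lambda^+*1$ of Lemma~\ref{FL}. The changes are negligible, and Lemma~\ref{I} applies because $Y_0w^u$ and $z^u$ are less than $\sqrt N/Z(1/2)$. It shows that the term with $\chi_1$ is $\approx0$.

For $T=\lambda^+*1$ and $q\le Q$, the number $\varphi(q)\widehat T(q)$ is the mean value of $Tc_q$. Since $c_q=\mu(q)$ on the $y$-rough integers, $\widehat T(q)=V(y)\mu(q)/\varphi(q)+O(e^{-u})$. Convolution with $\beta_j$ multiplies $\widehat T(q)$ by $B_j=\sum\beta_j(d)/d$. In terms of Heath-Brown's function \cite{HB} $\Lambda_Q=\sum_{q\le Q}\mu(q)c_q/\varphi(q)$, we obtain
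\begin{equation}\label{HB}
\nu\approx\Lambda_Q,\qquad\rho_z\approx V\Lambda_Q,\qquad\beta_j*\nu\approx B_j\Lambda_Q.
\end{equation}
Therefore
\begin{equation}\label{dec}
\vartheta+\mathcal E\approx\mathsf w\nu,\qquad\mathsf w(n)=V\log n-VB_1-B_2 .
\end{equation}

Mertens' theorem gives $B_1=\log(Y_0/z)+O(1)$. Lemma~\ref{FL}, with $z^u=\sqrt x$, shows that $\sum_{d\le x}\rho_z(d)/d-V\log x$ is within $O(V)$ of its limit for $x\ge Y_0$. The limit is the constant term of $\zeta(s)\prod_{p\le z}(1-p^{-s})$ at $s=1$, which is $V(\log z+O(1))$. So $B_2=V\log(Y_0z)-1+O(V)$, and
\begin{equation}\label{w}
\mathsf w(n)=1+V\log(n/Y_0^2)+O(V)=1+O(\LL^{-0.16})\qquad(Y_0^2<n\le N).
\end{equation}
Lemma~\ref{NT}, for the polynomials $m$ and $dm-1$, gives
\begin{equation}\label{E}
\sum_{n\le N}\mathcal E(n)F(n-1)\ll NVE(F)(\log\LL)^C\sum_{Y_0<d\le N/Y_0}\frac{\Lambda(d)}d\ll NE(F)\LL^{-0.15}.
\end{equation}

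\paragraph{The end of the proof.}
Let $\omega_j(n)$ count the primes of $\mathcal R_j$ dividing $n$. Let $\mathcal G$ be the set of $n$ with $\omega_0(n)\ge K$, $\omega_1(n)\ge1$ and $\omega_2(n)\ge1$. Outside the negligible set of multiples of squares of such primes, we have Ramar\'e's identity
\begin{equation}\label{ram}
f(n)1_{\mathcal G}(n)=\sum_{n=sp_1p_2h}\frac{f(s)f(p_1)f(p_2)f(h)}{\binom{\omega_0(h)+K}K(\omega_1(h)+1)(\omega_2(h)+1)}.
\end{equation}
Its right side is a bounded multiple of a test sequence. So, by \eqref{dec}, the function
\[
G'(n)=(\vartheta+\mathcal E-\mathsf w\nu)(n)\,f(n-1)1_{\mathcal G}(n-1)
\]
satisfies the first bound in \eqref{close}.

Outside $\mathcal G$ we have $1\le(\log\LL)^K\sum_j(\log\LL)^{-\omega_j(n)}$. By \eqref{dens},
\[
E\big(F\cdot(\log\LL)^{-\omega_j}\big)\ll E(F)\LL^{-0.051\kappa}\qquad(j=0,1,2).
\]
Hence Lemma~\ref{NT} gives
\begin{equation}\label{bad}
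\sum_{n\le N,\ n-1\notin\mathcal G}(\vartheta(n)+\nu(n))F(n-1)\ll NE(F)\LL^{-0.0505\kappa}.
\end{equation}
By \eqref{w}, \eqref{E} and \eqref{bad}, the function $G''(n)=(\vartheta-\nu)(n)f(n-1)-G'(n)$ satisfies the second bound in \eqref{close}. $\square$

\section{Proof of Theorem~\ref{T1}.}

\paragraph{The replacement of the weights.}
Let $f$ be one of the $f_i$, of dimension $\varkappa$. Then \eqref{dens} holds with $F=f$, and $E(f)\asymp\LL^{\varkappa-1}$. Write $n-1=dm$, where $m$ is the largest $w$-rough divisor of $n-1$. Put
\[
G^\flat(n)=\mathfrak c(f)\LL^{\varkappa-1}\prod_{p\le w}\phi_{f,p}(n)=\mathfrak m\,\nu(n)f(d)(1+\epsilon\chi(m)),\qquad
\mathfrak m=\frac{\mathfrak c(f)\LL^{\varkappa-1}}{\prod_{p\le w}\mu_p}.
\]
The two expressions agree because, when $\epsilon=1$ and $f(d)\ne0$, the odd part of $d$ is $1$ modulo 4. The function $G^\flat$ satisfies \eqref{maja}. We show that it is close to $\nu(n)f(n-1)$. (A similar model for $\tau_j$ is used in \cite{Wal} and \cite{HLWW}.)

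We use the Selberg--Delange method (\cite{Ten}, Ch.~II.5). Let $\psi$ be a primitive character of conductor $\LL^{O(1)}$, and put $D_\psi(s)=\sum\rho_w(m)f(m)\psi(m)m^{-s}$. Consider the region $\Re s\ge1-\LL^{-1/3}$, $|\Im s|\le Z(1/4)$. There $D_\psi(s)$ is $L(s,\psi)^\varkappa L(s,\psi\chi)^{\epsilon\varkappa}$ times a holomorphic function of size $\LL^{O(1)}$. The $L$-functions have no zeros there, by the classical zero-free region and Siegel's theorem. A singularity occurs only for $\psi=1$ and, if $\epsilon=1$, for $\psi=\chi$; in the latter case $D_\chi=D_1$. For these characters and $\sqrt N\le x'<x\le N$, Perron's formula gives
\[
\sum_{x'<m\le x}\rho_w(m)f(m)\psi(m)=\int_{x'}^x\varpi(y)\,dy+O\Big(\frac x{Z(1/5)}\Big),
\]
where $\varpi(y)=(2\pi i)^{-1}\int D_1(s)y^{s-1}ds$, taken over a Hankel contour from $1-\LL^{-1/3}$ around 1. For the other characters there is no main term.

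By Lemma~\ref{FL} and partial summation, the same formulas hold with $f(m)$ replaced by $(1+\epsilon\chi(m))\varpi(m)/V(w)$. Let $g_f(m)$ be the difference of these two functions for $w$-rough $m>N/Z(1/2)$, and 0 otherwise. Then the sums of $g_f$ over $m\le x$, in any class to a modulus $\LL^{O(1)}$, are $O(x/Z(1/5))$.

For $|s-1|\le\LL^{-1/3}$ the function $(s-1)^\varkappa D_1(s)$ has logarithmic derivative $O(\LL^{1/3})$. Its value at 1 is $\Gamma(\varkappa)\mathfrak c(f)V(w)/\prod_{p\le w}\mu_p$. So Hankel's formula gives
\[
\varpi(m)/V(w)=\mathfrak m\big(1+O(\LL^{-1/2})\big)\qquad(N/Z(1/2)<m\le N).
\]
The $n$ with $m\le N/Z(1/2)$ are negligible, by Rankin's trick. Those with $n-1\notin\mathcal G$ are treated as in \eqref{bad}. It remains to prove the first bound in \eqref{close} for $\nu(n)\Theta^*(n-1)$, where $\Theta^*(dm)=f(d)1_{\mathcal G}(d)g_f(m)$.

As in \eqref{ram}, $\Theta^*$ is $O(\LL^C)$ times a test sequence, up to a negligible function. By \eqref{HB} we may replace $\nu$ by $\Lambda_Q$, which is a combination of at most $Q^2$ additive characters with bounded coefficients. Finally,
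\[
\sum_{n<N}\Theta^*(n)e(\alpha n)\ll N\LL^{-A}Q^{-2}
\]
for all $\alpha$. For $(N,\LL^B)$-minor $\alpha$, with $B$ large, this is \eqref{Tmin} with $T=1$. For major $\alpha$ we fix $d$ and use the bound for the sums of $g_f$, with partial summation. Thus each $\vartheta(n)f_i(n-1)$ may be replaced by its $G^\flat$.

\paragraph{The singular series.}
For odd $p$ write $\phi_{f,p}=1+\xi$. Then $\int\xi=(1-\mu_p^{-1})/(p-1)\ll p^{-2}$ and $\int|\xi|^{3/2}\ll1/p$. Any two of $x_1$, $x_2$, $x_3=N-x_1-x_2$ are independent. Young's inequality bounds the integral of the triple product by $\prod\|\xi_i\|_{3/2}\ll p^{-2}$. Hence $\sigma_p=1+O(p^{-2})$, uniformly in $N$.

Suppose that the $f_i$ are positive at sums of two squares. It is enough to find, for each $p$, residue classes modulo $p^5$ on which the integrand is positive. For $p\ge5$ the Cauchy--Davenport theorem lets us take all $x_i\not\equiv0,1\pmod p$. For $p=3$ we take $x_1-1$ and $x_2-1$ from the classes $1\bmod3$ and $9\bmod27$, so that $x_3-1\equiv1\pmod3$. For $p=2$ we take $(x_1-1)/2$ and $(x_2-1)/2$ from the classes $1\bmod4$, $2\bmod8$ and $4\bmod16$, so that $(x_3-1)/2\equiv1\pmod4$. Thus $\mathfrak S(N)\asymp1$.

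\paragraph{The end of the proof.}
Let $\Phi_p=\prod_i\phi_{f_i,p}(n_i)$. It remains to show that, for every $A$,
\begin{equation}\label{main}
\sum_{\substack{n_1+n_2+n_3=N\\ n_i\ge2}}\ \prod_{p\le w}\Phi_p=\tfrac12N^2\mathfrak S(N)+O(N^2\LL^{-A}).
\end{equation}
Let $j=\lfloor(\log\LL)^2\rfloor$, and redefine $\Phi_p$ as 0 when $p^j$ divides some $n_i-1$. By Cauchy's inequality this changes both sides by $O(N^2\LL^C2^{-j/2})$. Now $\Phi_p$ has period $p^{j+1}$. Write $\Phi_p=a_p(1+\xi_p)$, where $a_p=1+O(1/p)$ is a positive constant and $\xi_p$ vanishes unless $p\mid\prod n_i(n_i-1)$. Expand $\prod(1+\xi_p)$.

There are $N^{o(1)}$ terms with at most $j$ factors $\xi_p$, each of period $N^{o(1)}$. By the Chinese remainder theorem their sum agrees with the corresponding part of $\frac12N^2\prod_{p\le w}\sigma_p$, up to $N^{1+o(1)}$. The other terms are together bounded by $2^{-j}\prod(1+2|\xi_p|)$. The last product has mean value $O(\LL^C)$, both over our triples and over the $p$-adic integers. Since $\prod_{p>w}\sigma_p=1+O(1/w)$, we obtain \eqref{main}. $\square$

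\section{Proof of Theorem~\ref{T3}.}

We use a case of a theorem of Assing, Blomer and Li (\cite{ABL}, Theorem~2.1). For fixed $A,B$, if $q\le(\log x)^B$, $(ac,q)=1$ and $D\le\sqrt x$, then
\begin{equation}\label{abl}
\sum_{\substack{t\le D\\ t\equiv a\ (q)}}\bigg(\sum_{\substack{n\le x\\ n\equiv1\ (t),\ n\equiv c\ (q)}}\Lambda(n)-\frac x{\varphi(tq)}\bigg)\ll x(\log x)^{-A}.
\end{equation}
Let $f=r/4=1*\chi$ and $G(n)=\vartheta(n)f(n-1)$. Here $\mu_p=(1-\chi(p)/p)^{-1}$ and $\mathfrak c(f)=\pi/4$. We claim that the sum of $G-G^\flat$ over any progression in $[2,N]$ of difference $q\le\LL^B$ is $O(N\LL^{-A})$.

We may suppose that $4\mid q$ and that the class is reduced. Now write $n-1=dm$ with $d\mid q^\infty$ and $(m,q)=1$. There are $O(Nq\LL^{-B'/2})$ integers with $d>\LL^{B'}$, and for large $B'$ we discard them. The others fall into classes modulo $dq$, on which $d$ and $\chi(m)$ are constant. If $\chi(m)=-1$, both functions vanish. Otherwise, unless $m$ is a square,
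\[
f(n-1)=2f(d)\sum_{t\mid n-1,\ (t,q)=1,\ t<\sqrt m}\chi(t).
\]
Split the range $n>\sqrt N$ into intervals $(y,y+y\LL^{-B''}]$, with $B''$ large. Replacing $\sqrt m$ by $\sqrt{y/d}$ causes an admissible error. By \eqref{abl} the mean value of $G$ on our class is, with an admissible error,
\[
\frac{2f(d)q}{\varphi(q)}\sum_{(t,q)=1}\frac{\chi(t)}{\varphi(t)}
=\frac\pi4\cdot2f(d)\prod_{p\mid q}\frac p{(p-1)\mu_p}\cdot\prod_{p\nmid q}\Big(1+\frac{\chi(p)}{p(p-1)}\Big).
\]
The middle factor is the constant value of $\prod_{p\mid q}\phi_{f,p}$ on the class, and the last is $\prod_{p\nmid q}\int\phi_{f,p}$. By the argument used for \eqref{main}, $G^\flat$ has the same mean value, with an admissible error. This proves the claim.

Denote exponential sums by hats. For $(N,\LL^B)$-major $\alpha$ the claim gives $\widehat G-\widehat{G^\flat}\ll N\LL^{-A}$. The Siegel--Walfisz theorem and Lemma~\ref{FL} give the same bound for $\widehat\vartheta-\widehat\nu$. For minor $\alpha$ both $\widehat\vartheta$ and $\widehat\nu$ are $O(N\LL^{C-B/2})$, by Vinogradov's estimate (\cite{Vau}, Theorem~3.1) and by Lemmas~\ref{FL} and \ref{min}. Parseval's identity now yields
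\[
\int_0^1\big|\widehat G^2\,\widehat\vartheta-\widehat{G^\flat}{}^2\,\widehat\nu\big|\,d\alpha\ll N^2\big(\LL^{C-A}+\LL^{C-B/2}\big).
\]
Since $A$ and $B$ are arbitrary, the theorem follows from \eqref{main}. $\square$

\end{document}
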